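\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\lplus}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hairy}{\mathcal{H}}
\newcommand{\F}{\Bbbk}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\bdry}{\partial_{\hairy}}
\newcommand{\bLie}{\partial_{\mathrm{Lie}}}
\newcommand{\cut}{\mathbin{|}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Out}{Out}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Cutting hairy graphs and the injectivity of the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

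\begin{document}

\begin{abstract}
Conant, Kassabov and Vogtmann defined a \emph{trace} map from the
Chevalley--Eilenberg complex of the Lie algebra associated to a cyclic operad to
a complex of \emph{hairy graphs}, and proved that it is injective on stable
homology. We give a short proof of their theorem which uses neither state sums
nor representation theory. After conjugation by the exponential that defines the
trace, the graph differential commutes with the difference between counting edges
and cutting an edge. This allows the edges of a bounding chain to be removed one
at a time. The same step exhibits the image of the trace as the kernel of an
explicit map.
\end{abstract}

\maketitle

\section{Introduction}

Questions about the homology of groups and Lie algebras can often be turned into
questions about finite graphs. A basic instance is Kontsevich's work
\cite{Ko,CV} on the Lie algebra $\lplus_V$ built from a cyclic operad $\cO$ and a
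symplectic vector space $V$. When the dimension of $V$ goes to infinity, the
symplectic invariants in the homology of $\lplus_V$ are computed by a complex of
graphs. For the Lie and associative operads they give the cohomology of
$\Out(F_n)$ and of mapping class groups of punctured surfaces.

To reach the rest of the homology, J.~Conant, M.~Kassabov and K.~Vogtmann
\cite{CKV} allowed the graphs to carry hairs labeled by vectors in $V$. They
extended a construction of S.~Morita \cite{Morita} to a \emph{trace map} from the
Chevalley--Eilenberg complex $\ext\lplus_V$ to the resulting complex $\hairy_V$.
Their main theorem, which underlies their results on the abelianization of
$\lplus_\infty$, is the following.

\begin{introtheorem}\label{thm:A}
Let $\cO$ be a cyclic operad over a field of characteristic $0$. For every
symplectic vector space $V$ the trace $\Tr\colon\ext\lplus_V\to\hairy_V$ is a
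chain map, and for $V=V_\infty$ it induces an injection
$H_*(\lplus_\infty)\hookrightarrow H_*(\hairy_\infty)$.
\end{introtheorem}

The proof in \cite{CKV} cuts all the edges of a graph at once, averages over the
ways of labeling the loose ends, and counts these labelings to show that the
result is a chain map. The same authors gave a second proof in \cite{CKV2}, using
the decomposition of $V^{\otimes\ell}$ under the symplectic group and an estimate
for large $\dim V$. More recently G.~Powell \cite{Powell} has related the two
homologies by means of Brauer categories and stable representation theory.

In this paper we deduce Theorem~\ref{thm:A} from one commutation relation. The
trace has the form $\exp(T)$, and conjugating the graph differential by $\exp(T)$
gives a differential $D$ for which $\ext\lplus_V$ is the subcomplex of graphs with
no edges. Let $\G\cut e$ be the result of cutting an edge $e$ of $\G$ and labeling
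the two ends with a dual pair of vectors not used before. The relation says that
$$
K(\G)=\sum_e\,(\G-\G\cut e)
$$
commutes with $D$ (Lemma~\ref{lem:cut}). So if an edgeless cycle bounds a chain
$y$ with at most $m$ edges, it also bounds $y-\frac1mKy$, which has at most $m-1$.
The theorem follows by induction.

Sections~\ref{sec:review} and~\ref{sec:hairy} recall the definitions, and the
whole proof is in Section~\ref{sec:trace}. It quotes no earlier results, and it
does not need the assumption in \cite{CKV} that $\cO$ is finite-dimensional in
each degree. In Section~\ref{sec:image} we apply the same inductive step to the
image of the trace. It recovers the lower bound given in \cite{CKV}, and also
yields an exact description:

\begin{introtheorem}\label{thm:B}
Let $V'$ be obtained from $V_\infty$ by adding one hyperbolic plane. The chain map
$B\colon\hairy_\infty\to\hairy_{V'}$ given by formula~\eqref{eq:B} below fits into
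an exact sequence
$$
0\longrightarrow H_*(\lplus_\infty)\xrightarrow{\ \Tr_*\ }H_*(\hairy_\infty)
\xrightarrow{\ B_*\ }H_*(\hairy_{V'}).
$$
\end{introtheorem}

Finally, Section~\ref{sec:comparison} compares the argument with earlier ones and
records what it borrows from them.

\section{Review of the Lie algebra of a cyclic operad}\label{sec:review}

We work over a field $\F$ of characteristic $0$, with a fixed cyclic operad $\cO$.
Write $\cO((r))$ for the space of operad elements with $r$ input/output
\emph{slots}. Two elements can be composed along any slot of the first and any
slot of the second, and the remaining slots become the slots of the composite.

Let $(V,\omega)$ be a symplectic vector space. We write $V_n$ for the space with
symplectic basis $p_1,q_1,\ldots,p_n,q_n$, where $\omega(p_i,q_i)=1$, and
$V_\infty$ for the union of the $V_n$. As subscripts, $V_n$ and $V_\infty$ are
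shortened to $n$ and $\infty$.

\begin{definition}
A \emph{spider} is an element of $\cO((r))$, $r\geq3$, with a label
$x_\lambda\in V$ on each slot $\lambda$. Its \emph{degree} is $r-2$.
\end{definition}

Spiders span the Lie algebra
$$
\lplus_V=\bigoplus_{r\geq3}\cO((r))\otimes_{\Sigma_r}V^{\otimes r},
\qquad
[s,t]=\sum_{\lambda,\mu}\omega(x_\lambda,x_\mu)\,s\circ_{\lambda,\mu}t.
$$
Here $\lambda$ runs over the slots of $s$ and $\mu$ over those of $t$, and
$s\circ_{\lambda,\mu}t$ is the composite, with the other labels left in place.
The homology $H_*(\lplus_V)$ is that of the exterior algebra $\ext\lplus_V$ with
differential
\begin{equation}\label{eq:CE}
\bLie(s_1\wedge\cdots\wedge s_k)=\sum_{i<j}(-1)^{i+j+1}[s_i,s_j]\wedge
s_1\wedge\cdots\wedge\hat s_i\wedge\cdots\wedge\hat s_j\wedge\cdots\wedge s_k.
\end{equation}

\section{The hairy graph complex}\label{sec:hairy}

This section restates the construction of \cite[Section 3]{CKV}. Our vertices and
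edges are called internal vertices and internal edges there.

\subsection{Chains}

\begin{definition}
A \emph{hairy graph} $\G$ is a finite ordered list of operad elements, each with
at least three slots, in which some disjoint pairs of slots are joined by directed
\emph{edges} and every other slot $\lambda$ has a label $x_\lambda\in V$. The
operad elements are the \emph{vertices} of $\G$ and the labeled slots are its
\emph{hairs}.
\end{definition}

Loops, multiple edges and disconnected graphs are allowed. The space $\hairy_V$ is
spanned by isomorphism classes of hairy graphs, subject to linearity in each
operad element and each label, and to the rule that reversing an edge or
transposing two vertices changes the sign. The homological grading is by number of
vertices.

We write $\hairy_V^{\leq m}$ for the span of the graphs with at most $m$ edges. A
graph with no edges is a list of spiders which is alternating under reordering, so
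we identify
$$
\ext\lplus_V=\hairy_V^{\leq0}\subset\hairy_V.
$$
(The empty graph corresponds to $1\in\ext^0\lplus_V$.)

\subsection{Boundary operator}

Let $E(\G)$ be the set of edges of $\G$. For $e\in E(\G)$ the \emph{collapse}
$\G_e$ is defined as follows. If $e$ is a loop, then $\G_e=0$. Otherwise use the
sign rule to arrange that $e$ runs from the $i$th vertex to the $j$th with $i<j$.
Compose these two vertices along the slots of $e$, put the composite first in the
list, and multiply by $(-1)^{i+j+1}$. \emph{Hairy graph homology} $H_*(\hairy_V)$
is the homology of the differential
$$
\bdry\G=\sum_{e\in E(\G)}\G_e.
$$

The sign in $\G_e$ depends only on the direction of $e$ and the positions of its
endpoints in the list. Therefore \emph{collapsing $e$ commutes with any change of
edges or labels at the other slots}. This is the only fact about signs that we
will need.

\section{The trace map}\label{sec:trace}

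Let $P(\G)$ be the set of unordered pairs of distinct hairs of $\G$. For
$a=\{\lambda,\mu\}\in P(\G)$, let $\G^a$ be $\omega(x_\lambda,x_\mu)$ times the
graph in which these two hairs are \emph{joined} to form an edge from $\lambda$ to
$\mu$. This does not depend on the order of $\lambda$ and $\mu$. We call the new
edge $a$ as well, and extend the notation for collapses to pairs of hairs by
setting $\G_a=(\G^a)_a$. Put
$$
T\G=\sum_{a\in P(\G)}\G^a,\qquad
\delta\G=\sum_{a\in P(\G)}\G_a,\qquad
D\G=(\bdry+\delta)\G=\sum_{a\in E(\G)\sqcup P(\G)}\G_a.
$$
Since $T$ lowers the number of hairs, $\exp(T)$ is an automorphism of the vector
space $\hairy_V$, with inverse $\exp(-T)$. Explicitly,
$\exp(T)\G=\sum_M\G^M$. Here $M$ runs over the \emph{matchings} of $\G$, that is,
the sets of disjoint pairs of hairs, and $\G^M$ is the result of joining every
pair in $M$.

\begin{definition}
The \emph{trace} $\Tr\colon\ext\lplus_V\to\hairy_V$ is the restriction of
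$\exp(T)$ to the graphs with no edges.
\end{definition}

\begin{proposition}\label{prop:chain}
We have $\bdry\exp(T)=\exp(T)D$, and $D=\bLie$ on $\ext\lplus_V$. In particular
$\Tr$ is a chain map.
\end{proposition}

\begin{proof}
In $\bdry T\G$ we join a pair $a$ and then collapse an edge $e$. The terms with
$e=a$ add up to $\delta\G$, and the other terms $(\G^a)_e=(\G_e)^a$ add up to
$T\bdry\G$. Thus $\bdry T=T\bdry+\delta$. Also $\delta T=T\delta$, since both
sides send $\G$ to the sum of $(\G^a)_b=(\G_b)^a$ over all disjoint
$a,b\in P(\G)$. By induction $\bdry T^j=T^j\bdry+jT^{j-1}\delta$. Dividing by $j!$
and summing gives the first claim. On a graph with no edges $\bdry$ vanishes, and
the definition of $\delta$ is formula~\eqref{eq:CE}.
\end{proof}

\begin{theorem}\label{thm:injective}
The map $\Tr_*\colon H_*(\lplus_\infty)\to H_*(\hairy_\infty)$ is injective.
\end{theorem}

By the proposition, we must show that an edgeless chain which is $D$ of some chain
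is also $D$ of an edgeless chain. So we need a way to get rid of edges.

Choose $p,q\in V$ with $\omega(p,q)=1$. For an edge $e$ of $\G$, let $\G_e^{x,y}$
be the graph in which $e$ is replaced by two hairs, with label $x$ at the initial
slot and $y$ at the terminal slot. The \emph{cut} of $\G$ at $e$ is
$$
\G\cut e=\tfrac12\bigl(\G_e^{p,q}-\G_e^{q,p}\bigr).
$$
We call the new pair of hairs $e$ as well. Joining it undoes the cut:
\begin{equation}\label{eq:undo}
(\G\cut e)^e=\tfrac12\bigl(\omega(p,q)-\omega(q,p)\bigr)\G=\G.
\end{equation}
Reversing $e$ changes the sign of $\G\cut e$, so there is a well-defined linear
map
$$
K\colon\hairy_V\to\hairy_V,\qquad K\G=\sum_{e\in E(\G)}(\G-\G\cut e).
$$

\begin{lemma}\label{lem:cut}
If all labels of $\G$ are orthogonal to $p$ and $q$, then $DK\G=KD\G$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and consider the terms of $D(\G\cut e)$. A pair made of one new
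hair and one old hair contributes $0$, by orthogonality. The pair $e$ contributes
$\G_e$, by~\eqref{eq:undo}. The remaining terms are indexed by the elements
$a\neq e$ of $E(\G)\sqcup P(\G)$, and for these $(\G\cut e)_a=\G_a\cut e$.
When we subtract from $D\G$ the term $\G_e$ cancels, leaving
$$
D(\G-\G\cut e)=\sum_{a\neq e}\,(\G_a-\G_a\cut e).
$$
Now sum over $e$. The edges of $\G_a$ are the edges of $\G$ other than $a$, so the
right side becomes $\sum_aK\G_a=KD\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Let $z\in\ext\lplus_\infty$ be a cycle with $\Tr z=\bdry w$. By
Proposition~\ref{prop:chain}, the chain $y=\exp(-T)w$ satisfies $Dy=z$.

Suppose that $y\in\hairy_\infty^{\leq m}$ with $m\geq1$. The finitely many labels
in $y$ lie in some $V_n$. Form $K$ using $(p,q)=(p_{n+1},q_{n+1})$, and set
\begin{equation}\label{eq:step}
y'=y-\tfrac1m\,Ky.
\end{equation}
If $\G$ has $j$ edges, then $K\G$ is $j\G$ plus graphs with $j-1$ edges. Hence
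$y'\in\hairy_\infty^{\leq m-1}$. Since $z$ has no edges we have $Kz=0$, and
Lemma~\ref{lem:cut} gives
$$
Dy'=Dy-\tfrac1m\,KDy=z-\tfrac1m\,Kz=z.
$$
After $m$ such steps we reach a chain $x\in\ext\lplus_\infty$ with
$\bLie x=Dx=z$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}\label{rem:bound}
The proof is effective. Write $K_i$ for the operator formed with $(p_i,q_i)$. If
$z\in\ext\lplus_n$ and $w\in\hairy_n$, then $z$ is the boundary of
\begin{equation}\label{eq:product}
x=\Bigl(1-\frac{K_{n+m}}{1}\Bigr)\Bigl(1-\frac{K_{n+m-1}}{2}\Bigr)\cdots
\Bigl(1-\frac{K_{n+1}}{m}\Bigr)\exp(-T)w\ \in\ \ext\lplus_{n+m}.
\end{equation}
If $z$ is a $k$-cycle of total degree $d$, we can take the graphs in $w$ to have
$k+1$ vertices and $d+2k+2$ slots. Thus $m=\lfloor d/2\rfloor+k+1$ suffices.
\end{remark}

\section{The image of $\Tr_*$}\label{sec:image}

Nothing in this section is needed for Theorem~\ref{thm:A}. We first carry $K$ back
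across $\exp(T)$. Given $p$ and $q$ as before, define
\begin{equation}\label{eq:B}
B\G=\sum_{a\in P(\G)}\G^a\cut a-\sum_{e\in E(\G)}\G\cut e.
\end{equation}

\begin{lemma}\label{lem:B}
If all labels of $\G$ are orthogonal to $p$ and $q$, then
$$
\exp(T)K\G=-\sum_M\sum_{e\in E(\G)}\G^M\cut e=B\exp(T)\G,
$$
where $M$ runs over the matchings of $\G$.
\end{lemma}

\begin{proof}
By orthogonality, a matching of $\G\cut e$ contributes to $\exp(T)(\G\cut e)$ only
if it is $M$ or $M\cup\{e\}$ for a matching $M$ of $\G$. These contribute
$\G^M\cut e$ and $\G^M$ respectively. Hence
$\exp(T)(\G-\G\cut e)=-\sum_M\G^M\cut e$, which gives the first equality.

In $\sum_MB\G^M$, the term $(\G^M)^a\cut a$ cancels the term of
$B\G^{M\cup\{a\}}$ in which the edge $a$ is cut. Only the cuts at edges of $\G$
remain, which gives the second equality.
\end{proof}

\subsection{The exact sequence}

Let $V'$ be the orthogonal sum of $V_\infty$ and a plane with symplectic basis
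$p_0,q_0$. The map $B\colon\hairy_\infty\to\hairy_{V'}$ in Theorem~\ref{thm:B} is
the one formed with $(p_0,q_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:B} we have $B=\exp(T)K_0\exp(-T)$ on $\hairy_\infty$. So $B$
commutes with $\bdry$, by Proposition~\ref{prop:chain} and Lemma~\ref{lem:cut}.
Also $B\circ\Tr=0$, since $K_0$ kills edgeless graphs. In view of
Theorem~\ref{thm:injective}, it remains to show that any $\xi\in\ker B_*$ is in
the image of $\Tr_*$.

Represent $\xi$ by $\exp(T)y$, where $y\in\hairy_\infty^{\leq m}$ and $m\geq0$ is
as small as possible. Then $Dy=0$, and $K_0y=Du$ for some $u\in\hairy_{V'}$.
Choose $n$ with $y\in\hairy_n$. There is a symplectic isomorphism $V'\to V_\infty$
which fixes $V_n$ pointwise and takes $(p_0,q_0)$ to $(p_{n+1},q_{n+1})$. Applying
it to the labels shows that $K_{n+1}y=Du'$ for some $u'\in\hairy_\infty$. If
$m\geq1$, the chain $y'$ of~\eqref{eq:step} therefore differs from $y$ by a
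$D$-boundary. Then $\exp(T)y'$ also represents $\xi$, contrary to the choice of
$m$. So $y$ is a cycle in $\ext\lplus_\infty$, and $\xi=\Tr_*[y]$.
\end{proof}

\subsection{The lower bound}

Let $V^+\subset V_\infty$ be the span of the $p_i$. The projection
$V_\infty\to V^+$ which kills the $q_i$ induces a chain map
$\pi\colon\hairy_\infty\to\hairy_{V^+}$, since $\bdry$ does not involve $\omega$.
The following is Theorem~4.6 of \cite{CKV}, where it is derived from the state
sum.

\begin{theorem}
The map $\pi_*\circ\Tr_*\colon H_*(\lplus_\infty)\to H_*(\hairy_{V^+})$ is
surjective.
\end{theorem}

\begin{proof}
Let $c\in\hairy_{V^+}$ be a cycle. As $\omega$ vanishes on $V^+$, we have
$Tc=\delta c=0$. So $y=c$ satisfies the two equations
$$
Dy=0,\qquad \pi\exp(T)y=c.
$$
The step~\eqref{eq:step} preserves the first by Lemma~\ref{lem:cut}. It preserves
the second because, by Lemma~\ref{lem:B}, $\exp(T)K_{n+1}y$ is a combination of
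graphs which each have a hair labeled $q_{n+1}$. Repeating the step gives a cycle
$y\in\ext\lplus_\infty$ with $\pi\Tr y=c$.
\end{proof}

\section{Comparison to earlier proofs}\label{sec:comparison}

The operator $T$, the use of $\exp(-T)$, and the idea of labeling cut edges with
unused dual vectors all come from \cite[Section 4]{CKV}. The proof there works one
degree at a time. It adjoins an auxiliary symplectic space and defines a map
$\alpha$ by averaging over \emph{states}, which assign distinct dual pairs to all
the edges. It shows that $\alpha\circ\exp(-T)$ is a chain map by comparing the
numbers of states of different matchings, and then removes the auxiliary space by
a separate stabilization lemma. Lemma~\ref{lem:cut} and the step~\eqref{eq:step}
take the place of all of this. If the product in~\eqref{eq:product} is multiplied
out, it becomes an average of the same kind as $\alpha$, so our argument also
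explains why such an average is a chain map. The proof itself only ever handles a
single factor.

The proof in \cite[Section 3]{CKV2} decomposes tensor powers of $V$ into traceless
tensors with copies of the symplectic element inserted. It shows that a composite
involving $\Tr$ tends to the identity as $\dim V$ grows, and so is eventually
invertible. That method also identifies $H_*(\lplus_n)$ in a fixed degree for
large finite $n$, a further result which we do not reprove. Powell \cite{Powell}
uses the stable representation theory of Sam and Snowden \cite{SS} to show that
hairy graph homology is dual to the space of natural maps from $H_*(\lplus_V)$ to
tensor powers of $V$. Theorem~\ref{thm:B} is close in spirit to both results, and
we expect that it could also be extracted from them.

Replacing edges by dual labels goes back to Kontsevich \cite{Ko,CV}. An operator
which splits one edge at a time is used in \cite[Section 4]{CKV2} to build the
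assembly map, and graph differentials with terms that cut an edge or pair two
labels appear in \cite{FNW}. Dividing by the eigenvalue of a counting operator is
the device familiar from the polynomial Poincar\'e lemma. What we believe to be
new is the relation $DK=KD$ and the induction it makes possible.

\end{document}
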